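\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\USR}{\mathrm{U}_{\mathrm{SR}}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ZZ}{\mathbb{Z}}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Neg}{neg}
\DeclareMathOperator{\Tot}{Tot}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Cohomology of toric line bundles via inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
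We give a short, self-contained proof of Jow's theorem
(\texttt{arXiv:1006.0780}), which justifies the algorithm of Blumenhagen,
Jurke, Rahn and Roschy for toric line bundle cohomology and establishes the
``Serre duality for Betti numbers'' that accelerates it. The proof consists of
one lemma of linear algebra, applied three times. It does not call on local
cohomology, free resolutions, Alexander duality or the nerve theorem, and it
works for every complete simplicial toric variety, projective or not.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BJRR} Blumenhagen, Jurke, Rahn and Roschy proposed an algorithm that
reads off the cohomology of a toric line bundle from the generators of the
Stanley--Reisner ideal. It was proved correct by Jow \cite{Jow} and,
independently, by Roschy and Rahn \cite{RR}. Jow also proved a duality,
conjectured in \cite{RR}, that shortens the computation. Both proofs rest on a
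good deal of theory. Jow passes to local cohomology and computes it from a
cellular resolution on the moment polytope. He then applies a deformation
retraction, topological Alexander duality, simplicial Alexander duality, a
contractibility criterion for links and the nerve theorem. Roschy and Rahn
combine the Taylor resolution with Musta\c{t}\u{a}'s isomorphism between local
cohomology and Tor, which in turn depends on the nerve theorem and Hochster's
formula \cite[\S\S1--3]{Mus}. The purpose of this note is to replace all of
this with one elementary lemma.

We first fix notation, mostly as in \cite{Jow}. Let $X$ be a complete
simplicial toric variety of dimension $d\ge1$ over a field $\KK$, with fan
$\Delta$ in $N_\RR\cong\RR^d$ and set of rays $\Delta(1)$. We identify each
cone with the set of its rays, so that the cones form a simplicial complex
$\PP$ on $\Delta(1)$. For $I\subset\Delta(1)$ put
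\[
 \hat I=\Delta(1)\setminus I,\qquad
 \PP_{\le I}=\{\sigma\in\PP\mid\sigma\subset I\}.
\]
Let $\SR$ be the set of minimal nonfaces of $\PP$, and $\USR$ the set of unions
of one or more members of $\SR$.\footnote{Allowing the empty union would change
nothing: for $I=\varnothing$ both sides of Theorem~\ref{t:main}~(c) are zero.}

The Cox ring $S=\KK[x_\rho\mid\rho\in\Delta(1)]$ is graded by $\Cl(X)$, the
degree of $x_\rho$ being the class of the invariant divisor $D_\rho$. The sheaf
$\widetilde{S(\alpha)}$ is isomorphic to $\OO_X(D)$ for any divisor $D$ of
class $\alpha$ \cite[\S3]{Cox}, so the cohomology of every line bundle is a
summand of
\[
 H^i_\ast(\OO_X)=\bigoplus_{\alpha\in\Cl(X)}H^i\bigl(X,\widetilde{S(\alpha)}\bigr).
\]
As we shall see in Section~\ref{s:cech}, this space has a finer grading by
$\ZZ^{\Delta(1)}$, and its piece of degree $p$ depends only on the set
$I=\Neg(p)=\{\rho\mid p_\rho<0\}$. We denote that piece by $H^i_\ast(\OO_X)_I$.

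\begin{theorem}\label{t:main}
Let $X$ be as above. The following hold for all $I\subset\Delta(1)$ and
$i\ge1$.
\begin{enumerate}[\upshape (a)]
\item If $I\notin\USR$, then $H^i_\ast(\OO_X)_I=0$.
\item The vector spaces $H^i_\ast(\OO_X)_I$ and $H^{d-i}_\ast(\OO_X)_{\hat I}$
are naturally dual. Consequently, if $i\ne d$ and $H^i_\ast(\OO_X)_I\ne0$, then
$I$ and $\hat I$ both belong to $\USR$.
\item Suppose that $I\in\USR$. List the members of\/ $\SR$ contained in $I$ as
$J_1,\dots,J_m$, and form the simplicial complex
\[
 \Lambda_I=\Bigl\{K\subset\{1,\dots,m\}\Bigm|\bigcup_{k\in K}J_k\ne I\Bigr\}.
\]
Then $H^i_\ast(\OO_X)_I$ is naturally isomorphic to
$\widetilde H_{|I|-i-2}(\Lambda_I)$, reduced homology being taken over $\KK$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{Jow}, where $X$ is assumed projective and the
duality is stated for $i\ne d$. Our isomorphisms are induced by explicit maps
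of complexes. They depend only on an orientation of $N_\RR$ in (b) and of the
simplex $I$ in (c), and reversing the orientation changes only their sign.
Summing over the degrees $p$ in a divisor class gives the accelerated algorithm
of \cite{Jow}.

\begin{corollary}\label{c:algorithm}
Let $L$ be a line bundle on $X$, and let $n_I(L)$ count the vectors
$p\in\ZZ^{\Delta(1)}$ with $\Neg(p)=I$ and
$\OO_X(\sum_\rho p_\rho D_\rho)\cong L$. For $0<i<d$,
\[
 h^i(X,L)=\sum_{I\,:\ I,\,\hat I\in\USR}
 n_I(L)\cdot\dim\widetilde H_{|I|-i-2}(\Lambda_I),
\]
where a term is read as zero whenever its homology group vanishes.
\end{corollary}

The proof identifies $\widetilde H^{i-1}(\PP_{\le I})$ with each of the three
spaces
\[
 H^i_\ast(\OO_X)_I,\qquad
 \widetilde H_{d-i-1}(\PP_{\le\hat I}),\qquad
 \widetilde H_{|I|-i-2}(\Lambda_I)\quad(I\in\USR).
\]
Each identification is known. The first goes back to Demazure \cite{Dem} (see
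\cite[\S9.1]{CLS}), and our derivation is closest to \cite[\S2]{Mus}. The
second is Alexander duality in the sphere $\PP$, from which Jow also deduces
(b). The third is a theorem of Bj\"orner, Butler and Matveev \cite{BBM}, proved
there by Alexander duality and the nerve theorem. For other approaches, see
Efimov's proof of (a) by Koszul complexes \cite[\S4]{Efi} and the
Mayer--Vietoris spectral sequence for local cohomology in \cite{AGZ}.

The simplification offered here is that all three identifications are direct
instances of Lemma~\ref{l:sieve}. One only has to write down a complex and a
label for each basis vector. The lemma itself is a form of Weil's double
complex argument (see \cite[\S8]{BT}), which also underlies the homological
nerve theorem. The double complexes it produces have precedents too. The one
for (b) is of the kind Zeeman used for Poincar\'e duality \cite{Zee}, and the
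one for (c) is dual to a graded piece of the tensor product of the Taylor and
Koszul complexes.

None of these results is used below. Apart from basic facts about fans and the
Cox ring, we assume only that affine covers compute sheaf cohomology, the
homology of a simplex and of a sphere, and the long exact homology sequence.
Section~\ref{s:prelim} proves the lemma. Section~\ref{s:cech} applies it to the
\v{C}ech complex of $X$, and Section~\ref{s:proof} applies it twice more to
prove Theorem~\ref{t:main}.

\section{Combinatorial homological preliminaries}\label{s:prelim}

A \emph{relative complex} on a finite set $V$ is a family
$\FF=\Gamma\setminus\Gamma'$, where $\Gamma'\subset\Gamma$ are families of
subsets of $V$, possibly empty, that are closed under taking subsets. Let
$C^\bullet[\FF]$ be its cochain complex over $\KK$, graded by cardinality. Thus
the members $\tau$ of $\FF$, viewed as oriented simplices, form a basis, $\tau$
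has degree $|\tau|$, and the differential is
\[
 \tau\longmapsto\sum_{v\notin\tau,\ \tau\cup\{v\}\in\FF}\pm\,(\tau\cup\{v\})
\]
with the usual simplicial signs. The dual complex $C_\bullet[\FF]$ has the same
basis, and its differential deletes elements. We write $H^j[\FF]$ and
$H_j[\FF]$ for the resulting cohomology and homology, which are dual vector
spaces. For a simplicial complex $\Gamma$ we have
$H_j[\Gamma]=\widetilde H_{j-1}(\Gamma)$.

When $\FF$ is an interval $\{\tau\mid\sigma\subset\tau\subset\sigma'\}$, we
write $C^\bullet[\sigma,\sigma']$ and $C_\bullet[\sigma,\sigma']$. Up to shift
and signs these are the augmented complexes of the simplex
$\sigma'\setminus\sigma$. Hence
\begin{equation}\label{e:interval}
 C^\bullet[\sigma,\sigma']\text{ and }C_\bullet[\sigma,\sigma']
 \text{ are exact if }\sigma\subsetneq\sigma'.
\end{equation}

\begin{definition}
Let $C$ be a cochain complex over $\KK$ in degrees $\ge0$, with a finite
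homogeneous basis. A \emph{labeling} of $C$ in $V$ assigns to each basis vector
$e$ a set $\ell(e)\subset V$, so that $\ell(e')\subset\ell(e)$ whenever $e'$
occurs in the differential of $e$. It determines
\begin{itemize}
\item the subcomplex $C'$ with basis $\{e\mid\ell(e)=\varnothing\}$;
\item for each $\tau\subset V$, the quotient complex $C_\tau$ with basis
$\{e\mid\ell(e)\supset\tau\}$, obtained by setting the other basis vectors to
zero.
\end{itemize}
\end{definition}

Ordinary inclusion--exclusion says that
$\dim C'=\sum_\tau(-1)^{|\tau|}\dim C_\tau$. Here is its counterpart for
cohomology.

\begin{lemma}[Inclusion--exclusion]\label{l:sieve}
Let $C$ be labeled in $V$, let $z\in C^0$, and let $\FF$ be a relative complex
on $V$. Suppose that $C_\tau$ is exact for $\tau\notin\FF$, and that for
$\tau\in\FF$ the cohomology of $C_\tau$ is one-dimensional, spanned by the
image $z_\tau$ of $z$. Then for every $j$ these data determine an isomorphism
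\[
 H^j(C')\cong H^j[\FF].
\]
\end{lemma}

\begin{proof}
Form the double complex $E^{a,b}=\bigoplus_{|\tau|=a}C_\tau^b$. Its vertical
differential is that of the complexes $C_\tau$. Its horizontal differential is
the sum, with simplicial signs, of the quotient maps
$C_\tau\to C_{\tau\cup\{v\}}$.

A basis vector $e$ appears in $C_\tau$ exactly when $\tau\subset\ell(e)$. So
row $b$ is the direct sum of the complexes $C^\bullet[\varnothing,\ell(e)]$
over all $e$ of degree $b$. By \eqref{e:interval}, the rows have cohomology
only at $a=0$, where it forms the subcomplex $C'$ of $C_\varnothing=C$.

By hypothesis, the columns have cohomology only at $b=0$, with basis
$\{z_\tau\mid\tau\in\FF\}$. For $\tau\in\FF$ the quotient map sends $z_\tau$ to
the cocycle $z_{\tau\cup\{v\}}$, which is zero if $\tau\cup\{v\}\notin\FF$
because then $H^0(C_{\tau\cup\{v\}})=0$. So these vectors span a copy of
$C^\bullet[\FF]$.

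Thus $E/C'$ has exact rows and $E/C^\bullet[\FF]$ has exact columns. A finite
double complex with exact rows, or with exact columns, has exact total complex,
by induction on their number and the long exact sequence. Therefore both
inclusions
\[
 C'\hookrightarrow\Tot E\hookleftarrow C^\bullet[\FF]
\]
induce isomorphisms on cohomology.
\end{proof}

\section{Toric \v{C}ech cohomology}\label{s:cech}

The sections of $\bigoplus_\alpha\widetilde{S(\alpha)}$ over the affine chart
$U_\sigma$ of a cone $\sigma$ form the ring
$S_\sigma=S[x_\rho^{-1}\mid\rho\notin\sigma]$, and the restriction maps are
inclusions \cite[\S3]{Cox}. Cover $X$ by the charts of the maximal cones. For a
nonempty set $A$ of maximal cones, the corresponding charts intersect in
$U_{\sigma_A}$, where $\sigma_A=\bigcap_{\sigma\in A}\sigma$. An affine open
cover of a separated noetherian scheme computes the cohomology of
quasi-coherent sheaves \cite[Theorem~III.4.5]{Har}, so $H^i_\ast(\OO_X)$ is the
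$i$th cohomology of the \v{C}ech complex
\[
 \check C^j=\bigoplus_{|A|=j+1}S_{\sigma_A}\qquad(j\ge0).
\]

Grading Laurent monomials by their exponents gives the
$\ZZ^{\Delta(1)}$-grading of the Introduction.\footnote{Placing $S$ in front of
$\check C^\bullet$ gives the usual complex for local cohomology at the
irrelevant ideal. So this is the grading used in \cite{EMS} and \cite{Jow}.}
If $\Neg(p)=I$, then the monomial $\xx^p$ lies in $S_\sigma$ exactly when
$I\cap\sigma=\varnothing$. Hence the degree $p$ part of $\check C^\bullet$ has
as a basis the sets $A$ with $I\cap\sigma_A=\varnothing$, and its differential
is the simplicial coboundary. In particular it depends only on $I$.

\begin{proposition}\label{p:cech}
For all $I\subset\Delta(1)$ and $i\in\ZZ$ there is a canonical isomorphism
$H^i_\ast(\OO_X)_I\cong H^i[\PP_{\le I}]$.
\end{proposition}

\begin{proof}
Let $C$ be the cochain complex on all nonempty sets $A$ of maximal cones, with
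$A$ in degree $|A|-1$, and let $z$ be the sum of the one-element sets. Label
$C$ in $I$ by
\[
 \ell(A)=I\cap\sigma_A.
\]
Then $C'$ is the part of the \v{C}ech complex just described. For
$\tau\subset I$, a basis of $C_\tau$ is given by the nonempty sets of maximal
cones that all contain $\tau$. If $\tau\notin\PP$ there are none, and
$C_\tau=0$. If $\tau\in\PP$, then $C_\tau$ is the unreduced cochain complex of
a nonempty simplex, so its cohomology is one-dimensional, spanned by the sum
$z_\tau$ of the vertices. Now apply Lemma~\ref{l:sieve} with
$\FF=\PP_{\le I}$.
\end{proof}

\section{Proof of the theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Parts (a) and (c).} For any $I$, let $J_1,\dots,J_m$ (with $m\ge0$) be
the members of $\SR$ contained in $I$. For $K\subset\{1,\dots,m\}$ put
$J_K=\bigcup_{k\in K}J_k$, and let $\Rem=\{K\mid J_K=I\}$. This family is
closed under enlarging $K$, so it is a relative complex.

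Take $C=C_\bullet[\varnothing,I]$, with $\sigma\subset I$ placed in degree
$|I|-|\sigma|$, and let $z$ be the basis vector $I$. Label $C$ in
$\{1,\dots,m\}$ by
\[
 \ell(\sigma)=\{k\mid J_k\subset\sigma\}.
\]
A set is a face of $\PP$ exactly when it contains no minimal nonface, so
$C'=C_\bullet[\PP_{\le I}]$. Also $C_K=C_\bullet[J_K,I]$. This is exact if
$K\notin\Rem$, by \eqref{e:interval}, and has the single basis vector $z_K$ if
$K\in\Rem$. Lemma~\ref{l:sieve}, with $j=|I|-i$, gives
$H_i[\PP_{\le I}]\cong H^{|I|-i}[\Rem]$. Taking duals and using
Proposition~\ref{p:cech}, we get
\begin{equation}\label{e:remnant}
 H^i_\ast(\OO_X)_I\cong H_{|I|-i}[\Rem].
\end{equation}

If the right side is nonzero, then $|I|\ge i\ge1$ and $\Rem$ has a member, so
$I\in\USR$. This proves (a). If $I\in\USR$, then $m\ge1$, so
\eqref{e:interval} applies to the middle term of the short exact sequence
\[
 0\longrightarrow C_\bullet[\Lambda_I]\longrightarrow
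 C_\bullet[\varnothing,\{1,\dots,m\}]\longrightarrow
 C_\bullet[\Rem]\longrightarrow0.
\]
Hence
$H_{|I|-i}[\Rem]\cong H_{|I|-i-1}[\Lambda_I]=\widetilde H_{|I|-i-2}(\Lambda_I)$.
Together with \eqref{e:remnant}, this proves (c).

\medskip
\emph{Part (b).} Take $C=C_\bullet[\PP]$, with $\sigma$ placed in degree
$d-|\sigma|$. Let $z$ be the sum of the maximal cones, each oriented by a fixed
orientation of $N_\RR$. This is a cycle, because every cone of dimension $d-1$
is a face of exactly two maximal cones, one on each side of it. Label $C$ in
$I$ by
\[
 \ell(\sigma)=I\cap\sigma.
\]
Then $C'=C_\bullet[\PP_{\le\hat I}]$, and the cones containing $\tau$ form a
basis of $C_\tau$. If $\tau\notin\PP$, then $C_\tau=0$. If $\tau\in\PP$, these
cones project to a complete simplicial fan in
$N_\RR/\operatorname{span}(\tau)$. So, up to grading and signs, $C_\tau$ is the
augmented chain complex of a triangulated sphere of dimension $d-|\tau|-1$ (the
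empty sphere if $|\tau|=d$). Its homology is one-dimensional and lies in the
top dimension, where it is spanned by the nonzero cycle $z_\tau$.

Lemma~\ref{l:sieve} therefore gives
\[
 H_{d-i}[\PP_{\le\hat I}]\cong H^i[\PP_{\le I}].
\]
By Proposition~\ref{p:cech}, the right side is $H^i_\ast(\OO_X)_I$ and the left
side is the dual of $H^{d-i}_\ast(\OO_X)_{\hat I}$. Finally, if these spaces
are nonzero and $i\ne d$, then $d-i\ge1$, so part (a) applies to both $I$ and
$\hat I$.
\end{proof}

\end{document}
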